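\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bZ{\mathbb Z}
\def\R{\mathbb R}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\eps{\varepsilon}
\def\ONE{\mathbf 1}
\def\dA{\dot A}
\def\da{\dot a}
\def\tm{\tilde m}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Atoms and molecules via a reverse H\"older inequality]
{Atomic and molecular decomposition of homogeneous spaces of distributions via a reverse H\"older inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46E35; Secondary 42B25, 42B15, 58J35}

\keywords{Atomic decomposition, Besov spaces, heat kernel, molecular decomposition,
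spectral multipliers, Triebel-Lizorkin spaces}

\begin{abstract}
We give a short proof of the molecular and atomic decomposition theorems of
Georgiadis, Kerkyacharian, Kyriazis and Petrushev for homogeneous Besov and Triebel-Lizorkin spaces
associated with a non-negative self-adjoint operator.
It rests on one elementary inequality for functions that are dominated by their own averages.
This inequality replaces the Peetre maximal inequality, the discrete maximal lemma of Frazier and Jawerth,
and the almost diagonal estimates.
The classical and nonclassical spaces are treated together, for all indices and with less cancellation required.
The Mihlin multiplier theorem follows as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Georgiadis, Kerkyacharian, Kyriazis and Petrushev proved in \cite{GKKP2} that
the homogeneous Besov and Triebel-Lizorkin spaces associated with an operator, as defined in \cite{GKKP1},
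have smooth molecular and atomic decompositions of the kind found on $\R^d$ by Frazier and Jawerth \cite{FJ1,FJ2}.
Our aim is to derive these theorems from a single elementary inequality.

The setting is that of \cite{CKP,KP,GKKP2} and has two parts.

\smallskip

I. $(M,\rho)$ is a locally compact metric space with a Radon measure $\mu$, and $\mu(M)=\infty$.
Balls have finite positive measure, and for some $0<d^*\le d$
\begin{equation}\label{doubling}
c^{-1}\lambda^{d^*}\le \frac{|B(x,\lambda R)|}{|B(x,R)|}\le c\lambda^d,
\qquad x\in M,\ R>0,\ \lambda\ge1.
\end{equation}

II. $L$ is a non-negative self-adjoint operator on $L^2(M)$ that preserves real-valued functions.
The kernel of $e^{-tL}$ satisfies
\[
|p_t(x,y)|\le \frac{C^\star\exp\{-c^\star\rho(x,y)^2/t\}}{\big(|B(x,\sqrt t)|\,|B(y,\sqrt t)|\big)^{1/2}},
\qquad x,y\in M,\ t>0.
\]

We also keep the other standing assumptions of \cite[\S1]{GKKP2}:
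H\"older continuity of $p_t$, the Markov property, and noncollapsing.
They enter only through the background facts quoted in Sections~\ref{sec:background} and \ref{sec:distr}.

\smallskip

Two routes to the decompositions are known.
The one in \cite{GKKP2} goes through the frame characterization of \cite{GKKP1}, almost diagonal operators,
and the compactly supported frames of \cite{DKKP}.
A shorter route to the atoms starts from a Calder\'on formula and finite propagation speed.
It was taken, under weaker assumptions on $L$, by Hu \cite{Hu} and by Bui, Bui and Duong \cite{BBD},
and it is followed in recent work such as \cite{BGX,Bui}.
These are the arguments closest to ours.
Like their Euclidean model, they combine three separate estimates:
the Peetre maximal inequality \cite{Peetre},
a bound for the integral of a product of two bumps with different centers and scales,
and the maximal estimate of \cite[Appendix~A]{FJ2} for sums over a grid.

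The point of this article is that one estimate suffices.
Let $I_k$ be the averaging operator \eqref{def-I} at scale $b^{-k}$, where $b>1$ is fixed,
and let $\cM_r$, $0<r<1$, be the maximal operator \eqref{def-M}. For bounded $g$,
\begin{equation}\label{main-idea}
0\le g\le C\,I_kg\quad\Longrightarrow\quad I_kg\le c\,C^{1/r-1}\cM_rg.
\end{equation}
The proof takes a few lines, and what matters is the dependence on $C$.
Spectrally localized functions satisfy the hypothesis with $C\sim1$.
Functions that are essentially constant at a finer scale $b^{-j}$ satisfy it with $C\sim b^{(j-k)d}$,
and then \eqref{main-idea} produces exactly the factor that dictates how much cancellation a molecule needs.
Molecular synthesis and molecular analysis both reduce to one positive operator built from the $I_k$,
and the coefficients of the atomic decomposition are dominated by the $I_k$ themselves.
We use no frames, no almost diagonal matrices, no Peetre maximal functions, and no two-center estimates.

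We obtain Theorems~7.4, 7.5, 7.8, 7.9, 7.10 and 8.1 of \cite{GKKP2} (numbered as in the arXiv version)
for all four scales of spaces at once.
The cancellation condition $2K>\cJ-s$ used there is relaxed to $2K>\cJ-d-s$, which corresponds to the condition on $\R^d$.
The almost diagonal operators and compactly supported frames of \cite[\S6]{GKKP2} are not needed,
and we do not reprove the results about them.
In particular our atoms depend on the distribution being decomposed, as the atomic theorem allows.

Several ingredients are borrowed.
Writing $g=g^rg^{1-r}$ and absorbing one factor is the device used for maximal functions by
Str\"omberg and Torchinsky \cite{ST}; see also \cite{BPT,Ry,BBD}.
The atoms are built as in \cite{FJ1}, with finite propagation speed used as in \cite{HLMMY,Hu,BBD}.
Using nothing about the norms but a maximal inequality and shifts is the viewpoint of Hedberg and Netrusov \cite{HN},
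and conditions like \eqref{weights} appear in \cite{Kempka}.
Our contribution is to apply the absorption to $I_k$ itself, to keep track of $C$,
and to obtain all the estimates between scales in this way.

Sections~\ref{sec:background}--\ref{sec:spaces} contain definitions and quoted facts.
Section~\ref{sec:key} proves \eqref{main-idea} and draws its consequences.
The decomposition theorems are proved in Section~\ref{sec:decomp}, and multipliers are treated in Section~\ref{sec:mult}.

\smallskip

\noindent
{\em Notation}:
We write $|E|:=\mu(E)$, and $\ONE_E$ is the indicator of $E$. Integrals are over $M$ unless stated otherwise.
Constants $c$ depend only on the setting and on the fixed parameters and cutoff functions;
any other dependence is displayed. The relation $X\sim X'$ means $c^{-1}X'\le X\le cX'$.

\section{Background}\label{sec:background}

\subsection{Nets}

Fix $b>1$ and $\gamma>0$.
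For $j\in\bZ$ let $\cX_j$ be a maximal $\delta_j$-separated subset of $M$, where $\delta_j:=\gamma b^{-j-2}$.
It is countable, and there is a partition of $M$ into measurable cells $A_\xi$, $\xi\in\cX_j$, with
$B(\xi,\delta_j/2)\subset A_\xi\subset B_\xi:=B(\xi,\delta_j)$; see \cite[Proposition~2.5]{CKP}.
Let $\cX$ be the disjoint union of the $\cX_j$, and put
\[
V_j(x):=|B(x,b^{-j})|,\qquad \Lambda_j(x,y):=1+b^j\rho(x,y).
\]
The triangle inequality and \eqref{doubling} give
\begin{equation}\label{geom}
\Lambda_j(x,z)\le\Lambda_j(x,y)\Lambda_j(y,z),\qquad V_j(x)\le c\Lambda_j(x,y)^dV_j(y),
\end{equation}
and
\begin{equation}\label{cell}
|A_\xi|\sim|B_\xi|\sim V_j(x),\qquad \Lambda_j(x,\cdot)\sim\Lambda_j(\xi,\cdot)
\qquad\text{for } x\in A_\xi,\ \xi\in\cX_j.
\end{equation}

\subsection{Averages and the maximal inequality}

For $\sigma,r>0$ define
\begin{align}
I_j^\sigma g(x)&:=\int\frac{|g(y)|}{\Lambda_j(x,y)^{\sigma}V_j(y)}\,d\mu(y),\label{def-I}\\
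\cM_rg(x)&:=\sup_{B\ni x}\Big(\frac1{|B|}\int_B|g|^r\,d\mu\Big)^{1/r},\label{def-M}
\end{align}
the supremum being over balls. By \eqref{geom},
\begin{equation}\label{slow}
I_j^\sigma g(y)\le\Lambda_j(x,y)^\sigma I_j^\sigma g(x).
\end{equation}
If $2^n\le\Lambda_j(x,y)<2^{n+1}$, then $y\in B:=B(x,2^{n+1}b^{-j})$ and $|B|\le c2^{nd}V_j(y)$.
Summing over $n\ge0$ gives
\begin{equation}\label{I-M}
I_j^\sigma g\le c\cM_1g\qquad\text{if }\sigma>d.
\end{equation}

Let $E$ be either $L^p(\ell^q)$ with $0<p<\infty$, or $\ell^q(L^p)$ with $0<p\le\infty$; in both cases $0<q\le\infty$.
Its elements are sequences of functions indexed by $\bZ$. Put
\[
\cJ:=d/\min\{1,p,q\}\ \text{ for } L^p(\ell^q),\qquad \cJ:=d/\min\{1,p\}\ \text{ for }\ell^q(L^p).
\]
The Fefferman-Stein inequality on spaces of homogeneous type \cite{GLY} in the first case,
and the Hardy-Littlewood theorem in the second, give
\begin{equation}\label{FS}
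\|\{\cM_ru_j\}\|_E\le c\|\{u_j\}\|_E\qquad\text{if } d/r>\cJ.
\end{equation}

\subsection{Functional calculus}

For a function $F$ we write $F_j:=F(b^{-j}\sqrt L)$ and $F^{[\nu]}(\lambda):=\lambda^{2\nu}F(\lambda)$,
so that $L^\nu F_j=b^{2j\nu}F_j^{[\nu]}$.
Functions on $(0,\infty)$ are extended evenly.

\begin{theorem}[{\cite[\S3]{KP}}]\label{thm:kernel}
Let $F\in C^n(\R)$, $n\ge d+1$, be real and even, with
$|F^{(\nu)}(\lambda)|\le A(1+|\lambda|)^{-n-d-1}$ for $0\le\nu\le n$.
Then $F_j$ has a real symmetric kernel, and
\begin{equation}\label{kernel}
|F_j(x,y)|\le cA\,\Lambda_j(x,y)^{-n}\big(V_j(x)V_j(y)\big)^{-1/2}.
\end{equation}
\end{theorem}

By \eqref{geom} this gives $|F_j(x,y)|\le cA\Lambda_j(x,y)^{-\sigma}V_j(y)^{-1}$ for $\sigma\le n-d/2$.
Using also the symmetry of the kernel, we get
\begin{equation}\label{F-I}
|F_jh|\le c\,I_j^\sigma h,\qquad \int|g|\,|F_jh|\,d\mu\le c\int (I_j^\sigma g)\,|h|\,d\mu.
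\end{equation}
If $F$ is a real even Schwartz function, these bounds hold for every $\sigma$.

The Gaussian bound implies finite propagation speed \cite{CS,KP}: there is a constant $\tilde c$ such that
\begin{equation}\label{speed}
\supp\cos(t\sqrt L)h\subset\{x:\rho(x,\supp h)\le\tilde c|t|\},\qquad h\in L^2,\ t\in\R.
\end{equation}
For $h\in D(L)$ we have $Lh=\lim_{t\to0}2t^{-2}\big(h-\cos(t\sqrt L)h\big)$ in $L^2$. Hence
\begin{equation}\label{local}
\supp Lh\subset\supp h.
\end{equation}

\section{Distributions}\label{sec:distr}

The facts in this section come from \cite{GKKP1} and are summarized in \cite[\S\S2.1,~3]{GKKP2}.
The operator $L$ is injective on $L^2$, so $L^\nu$ is defined for all $\nu\in\bZ$.
Fix $x_0\in M$. The space $\cS_\infty$ of test functions consists of all $\phi\in\bigcap_{\nu\in\bZ}D(L^\nu)$ for which the norms
\[
\cP^\star_n(\phi):=\sup_{x\in M}\,(1+\rho(x,x_0))^n\max_{|\nu|\le n}|L^\nu\phi(x)|,\qquad n\ge0,
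\]
are finite. Its dual $\cS'_\infty$ is the space of distributions modulo generalized polynomials.
It carries the weak* topology, and we write $\langle f,\phi\rangle:=f(\overline\phi)$.
If $F$ is a real even Schwartz function, then $F_j$ is continuous on $\cS_\infty$ and acts on $\cS'_\infty$ by duality.

\begin{proposition}[\cite{GKKP1}]\label{prop:distr}
Let $F\in C_c^\infty(0,\infty)$ be real, and let $f\in\cS'_\infty$.

$(a)$ We have $F_j(x,\cdot)\in\cS_\infty$ and $L^\nu[F_j(x,\cdot)]=b^{2j\nu}F_j^{[\nu]}(x,\cdot)$ for $\nu\in\bZ$.
The distribution $F_jf$ is the function $x\mapsto\langle f,F_j(x,\cdot)\rangle$.
This function is continuous and grows at most like a power of $1+\rho(x,x_0)$.

$(b)$ If $\supp F\subset[b^{-1},b]$ and $\sum_jF(b^{-j}\lambda)=1$ for $\lambda>0$,
then $f=\sum_jF_jf$ in $\cS'_\infty$.
\end{proposition}

Applying $(a)$ twice, we obtain for real $F,G\in C_c^\infty(0,\infty)$
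\begin{equation}\label{compose}
(GF)_jf(x)=\int G_j(x,y)\,F_jf(y)\,d\mu(y).
\end{equation}

\section{Homogeneous Besov and Triebel-Lizorkin spaces}\label{sec:spaces}

Fix a real $\varphi\in C^\infty(0,\infty)$ that is supported in $[b^{-1},b]$ and has no zeros in $[b^{-3/4},b^{3/4}]$.
Put $\psi:=\varphi/\sum_j\varphi(b^{-j}\cdot)^2$. Then
\begin{equation}\label{unity}
\sum_{j\in\bZ}(\varphi\psi)(b^{-j}\lambda)=1,\qquad\lambda>0.
\end{equation}
Let $s\in\R$. The weights $w_j$ and the numbers $\tau$, $s_-$, $s_+$ are chosen in one of two ways:
\[
\begin{array}{llll}
\text{classical:} & w_j:=b^{js}, & \tau:=0, & s_-=s_+:=s;\\[2pt]
\text{nonclassical:} & w_j:=V_j^{-s/d}, & \tau:=|s|, & \{s_-,s_+\}:=\{s,\,sd^*/d\},\ \ s_-\le s_+.
\end{array}
\]
In both cases \eqref{geom} and \eqref{doubling} give
\begin{equation}\label{weights}
w_j(x)\le c\Lambda_j(x,y)^\tau w_j(y),\qquad
w_k\le c\max\{b^{(k-j)s_-},\,b^{(k-j)s_+}\}\,w_j.
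\end{equation}

\begin{definition}\label{def:spaces}
For a sequence of functions $u=\{u_j\}_{j\in\bZ}$ put $\|u\|_Y:=\|\{w_ju_j\}\|_E$.
For a sequence of numbers $t=\{t_\xi\}_{\xi\in\cX}$ put
\[
t^\sharp_j:=\sum_{\xi\in\cX_j}|t_\xi|\,|A_\xi|^{-1/2}\ONE_{A_\xi},\qquad t^\sharp:=\{t^\sharp_j\}_{j\in\bZ}.
\]
The space $\dA\subset\cS'_\infty$ and the sequence space $\da$ are defined by the finiteness of
\[
\|f\|_{\dA}:=\|\{\varphi_jf\}\|_Y,\qquad \|t\|_{\da}:=\|t^\sharp\|_Y.
\]
\end{definition}

For $E=L^p(\ell^q)$ the space $\dA$ is $\dot F^s_{pq}$ or its nonclassical version $\dot{\tilde F}{}^s_{pq}$.
For $E=\ell^q(L^p)$ it is $\dot B^s_{pq}$ or $\dot{\tilde B}{}^s_{pq}$.
By \eqref{cell}, $\da$ is the corresponding sequence space of \cite[\S5]{GKKP2}, with an equivalent quasi-norm.
The space $\dA$ does not depend on $b$ or $\varphi$; we recover this known fact in Remark~\ref{rem:indep}.

\section{A reverse H\"older inequality}\label{sec:key}

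From now on we fix a number $\sigma$ and integers $K,N\ge0$ such that
\begin{equation}\label{param}
\sigma>\cJ+\tau,\qquad 2K>\cJ-d-s_-,\qquad 2N>s_+.
\end{equation}
We also fix $r$ with $d/r>\cJ$, so that $r<1$, taking $d/r$ so close to $\cJ$ that
\eqref{param} still holds with $d/r$ in place of $\cJ$.
We write $I_k:=I_k^\sigma$.

\begin{lemma}\label{lem:key}
If $g$ is bounded and measurable and $0\le g\le C\,I_kg$, then
\[
w_kI_kg\le c\,C^{1/r-1}\cM_r(w_kg).
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $S:=I_kg(x)$, which is finite by \eqref{I-M}.
The hypothesis and \eqref{slow} give
\[
g(y)\le g(y)^r\big(C\Lambda_k(x,y)^\sigma S\big)^{1-r}.
\]
Integrate against $\Lambda_k(x,y)^{-\sigma}V_k(y)^{-1}d\mu(y)$ and cancel $S^{1-r}$.
This yields the reverse H\"older inequality
\[
S^r\le C^{1-r}I_k^{\sigma r}(g^r)(x).
\]
Now multiply by $w_k(x)^r$. By \eqref{weights} and \eqref{I-M}, since $(\sigma-\tau)r>d$,
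\[
\big(w_k(x)S\big)^r\le cC^{1-r}I_k^{(\sigma-\tau)r}\big((w_kg)^r\big)(x)\le cC^{1-r}\cM_r(w_kg)(x)^r.\qedhere
\]
\end{proof}

Call a measurable $g:M\to[0,\infty]$ \emph{flat at level $i$} if
$\sup_{A_\xi}g\le(1+2\gamma)^\sigma\inf_{A_\xi}g$ for all $\xi\in\cX_i$.
The function $t_j^\sharp$ is flat at level $j$.
By \eqref{slow}, every function of the form $I_jh$ is flat at all levels $i\ge j$.

\begin{lemma}\label{lem:two}
$(a)$ If $g$ is flat at a level $i\ge k$, then
\[
w_kI_kg\le c\,b^{(i-k)(d/r-d)}\cM_r(w_kg).
\]

$(b)$ If $g=\varphi_kf$ with $f\in\cS'_\infty$, then $w_kI_kg\le c\cM_r(w_kg)$.
\end{lemma}

\begin{proof}
$(a)$ The truncations $\min\{g,n\}$ are flat too, so by monotone convergence we may assume that $g$ is bounded.
For $x,y\in A_\xi$, $\xi\in\cX_i$, we have $\Lambda_k(x,y)\le c$ and $V_k(y)\le cb^{(i-k)d}|A_\xi|$. Therefore
\[
g(x)\le\frac c{|A_\xi|}\int_{A_\xi}g\,d\mu\le cb^{(i-k)d}I_kg(x),
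\]
and Lemma~\ref{lem:key} applies with $C=cb^{(i-k)d}$.

$(b)$ Fix a real $\Gamma\in C_c^\infty(0,\infty)$ equal to $1$ on $[(2b)^{-1},2b]$.
By \eqref{compose}, $g=\Gamma_kg$, so $|g|\le cI_kg$.
It remains to make $g$ bounded without spoiling this constant.
Choose $n\ge1$ so large that the functions
\[
g_\eps:=|g|\,\big(1+\eps b^k\rho(\cdot,x_0)\big)^{-n},\qquad 0<\eps<1,
\]
are bounded. By convexity, $(1+\eps b^k\rho(x,y))^n\le1+\eps\Lambda_k(x,y)^n$.
Hence the triangle inequality and the kernel bound, with exponents $\sigma$ and $\sigma+n$, give
\[
g_\eps(x)\le\int|\Gamma_k(x,y)|\big(1+\eps\Lambda_k(x,y)^n\big)g_\eps(y)\,d\mu(y)\le\big(c+\eps c(n)\big)I_kg_\eps(x).
\]
Apply Lemma~\ref{lem:key} to $g_\eps\le|g|$ and let $\eps\downarrow0$, using monotone convergence.
The constant $c(n)$ disappears in the limit.
\end{proof}

The molecular theorems will be read off from the following positive operator on sequences of functions:
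\begin{equation}\label{def-T}
(Tu)_k:=\sum_{j\in\bZ}\alpha_{k-j}\,I_kI_ju_j,\qquad \alpha_n:=\min\{b^{2Kn},b^{-2Nn}\}.
\end{equation}
Note that $(Tu)_k$ is flat at level $k$.

\begin{proposition}\label{prop:T}
Suppose that $u_j$ is flat at level $j$ for all $j$, or that $u_j=\varphi_jf$ for all $j$, where $f\in\cS'_\infty$. Then
\[
\|\{I_ju_j\}\|_Y+\|Tu\|_Y\le c\|u\|_Y.
\]
\end{proposition}

\begin{proof}
Put $v_j:=I_ju_j$. By Lemma~\ref{lem:two}, $w_jv_j\le c\cM_r(w_ju_j)$,
so $\|v\|_Y\le c\|u\|_Y$ by \eqref{FS}.

Next, $v_j$ is flat at level $\max\{j,k\}$. By Lemma~\ref{lem:two}$(a)$ and \eqref{weights},
\[
\alpha_{k-j}\,w_kI_kv_j\le c\,\cM_r(w_jv_j)\times
\begin{cases}
b^{-(k-j)(2N-s_+)}, & k\ge j,\\
b^{-(j-k)(2K+s_-+d-d/r)}, & k<j.
\end{cases}
\]
By the choice of $r$ there is $\kappa>0$ such that both factors are at most $b^{-\kappa|k-j|}$. Thus
\[
w_k(Tu)_k\le c\sum_{n\in\bZ}b^{-\kappa|n|}\cM_r(w_{k-n}v_{k-n}).
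\]
The quasi-norm of $E$ is invariant under shifts of the index, and its power $\min\{1,p,q\}$ is subadditive.
Hence \eqref{FS} gives $\|Tu\|_Y\le c\|v\|_Y$.
\end{proof}

\begin{remark}\label{rem:indep}
Let $b',\varphi'$ be another choice of $b,\varphi$.
If $b^k\le(b')^i<b^{k+1}$, then \eqref{unity}, \eqref{compose} and \eqref{F-I} give
$|\varphi'((b')^{-i}\sqrt L)f|\le c\sum_{|j-k|\le c}I_j\varphi_jf$.
The weights at these scales are comparable, and each $j$ occurs for boundedly many $i$.
So Proposition~\ref{prop:T} shows that $\dA$ is independent of $b$ and $\varphi$.
\end{remark}

\section{Smooth molecular and atomic decompositions}\label{sec:decomp}

\subsection{Smooth molecules}

\begin{definition}\label{def:mol}
Let $\xi\in\cX_j$. A function $m\in L^2$ is a \emph{synthesis molecule} at $\xi$ if
\[
m\in D(L^\nu)\quad\text{and}\quad |L^\nu m|\le b^{2j\nu}|B_\xi|^{-1/2}\Lambda_j(\cdot,\xi)^{-\sigma}
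\qquad\text{for }\nu\in\{-K,N\}.
\]
It is an \emph{analysis molecule} at $\xi$ if
\[
m\in D(L^\nu)\quad\text{and}\quad |L^\nu m|\le b^{2j\nu}|B_\xi|^{-1/2}\Lambda_j(\cdot,\xi)^{-\sigma-d}
\qquad\text{for }\nu\in\{K,-N\}.
\]
A \emph{family} of molecules consists of one molecule at each $\xi\in\cX$.
\end{definition}

\begin{remark}\label{rem:compare}
The molecules of \cite[\S\S7.1,~7.2]{GKKP2} satisfy these conditions, and others that we do not use.
Their parameters are $\sigma>\cJ+\tau$ and
\[
K=\max\{0,\lfloor(\cJ-s_-)/2\rfloor+1\},\qquad N=\max\{0,\lfloor s/2\rfloor+1\},
\]
and these obey \eqref{param}.
In the nonclassical case, the cancellation of synthesis molecules is printed there for $0\le s\le\cJ d/d^*$.
We read it for all $s\le\cJ d/d^*$, as the proof given there requires.
\end{remark}

\begin{lemma}\label{lem:mol}
$(a)$ If $\{m_\xi\}$ is a family of synthesis molecules, then for every sequence $t$ and every $k\in\bZ$
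\[
\sum_{\xi\in\cX}|t_\xi|\,|\varphi_km_\xi|\le c\,(Tt^\sharp)_k.
\]

$(b)$ If $\tm$ is an analysis molecule at $\eta\in\cX_k$, then for every sequence $g=\{g_j\}$ of measurable functions
\[
\sum_{j\in\bZ}\int|g_j|\,|\psi_j\tm|\,d\mu\le c\,|A_\eta|^{1/2}\inf_{A_\eta}(Tg)_k.
\]
\end{lemma}

\begin{proof}
$(a)$ Let $\xi\in\cX_j$ and $e_\xi:=|B_\xi|^{-1/2}\Lambda_j(\cdot,\xi)^{-\sigma}$.
For $\nu\in\{-K,N\}$ the spectral theorem gives $\varphi_km_\xi=b^{-2k\nu}\varphi_k^{[-\nu]}L^\nu m_\xi$.
Taking the better value of $\nu$ and using \eqref{F-I}, we get $|\varphi_km_\xi|\le c\alpha_{k-j}I_ke_\xi$.
By \eqref{cell}, $\sum_{\xi\in\cX_j}|t_\xi|e_\xi\le cI_jt_j^\sharp$. Now sum over $j$.

$(b)$ Let $x\in A_\eta$. By \eqref{geom} and \eqref{cell}, for $\nu\in\{K,-N\}$,
\[
|L^\nu\tm(y)|\le cb^{2k\nu}|A_\eta|^{1/2}\Lambda_k(x,y)^{-\sigma}V_k(y)^{-1}.
\]
Since $\psi_j\tm=b^{-2j\nu}\psi_j^{[-\nu]}L^\nu\tm$, the second inequality in \eqref{F-I} gives
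\[
\int|g_j|\,|\psi_j\tm|\,d\mu\le cb^{2(k-j)\nu}|A_\eta|^{1/2}I_kI_jg_j(x).
\]
Take the better value of $\nu$ and sum over $j$.
\end{proof}

The two parts together settle all questions of convergence.
Let $t\in\da$. Apply $(b)$ with $g=Tt^\sharp$, and then Proposition~\ref{prop:T} twice. This gives
\begin{equation}\label{fubini}
\sum_{\xi\in\cX}\sum_{j\in\bZ}|t_\xi|\int|\varphi_jm_\xi|\,|\psi_j\tm|\,d\mu
\le c|A_\eta|^{1/2}\inf_{A_\eta}(TTt^\sharp)_k\le c(\eta)\|t\|_{\da},
\end{equation}
where we used that $\|w_k\ONE_{A_\eta}\|_p\inf_{A_\eta}|v_k|\le\|v\|_Y$ for every sequence $v$.
Also, by \eqref{unity} and the injectivity of $L$,
\begin{equation}\label{parseval}
\langle m_\xi,\tm\rangle=\sum_{j\in\bZ}\int\varphi_jm_\xi\;\overline{\psi_j\tm}\,d\mu.
\end{equation}

\begin{theorem}[Molecular synthesis]\label{thm:syn}
Let $\{m_\xi\}$ be a family of synthesis molecules and let $t\in\da$.
Then $f:=\sum_{\xi\in\cX}t_\xi m_\xi$ converges unconditionally in $\cS'_\infty$, and
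\[
\|f\|_{\dA}\le c\|t\|_{\da}.
\]
If $p,q<\infty$, the series also converges unconditionally in $\dA$.
\end{theorem}

\begin{proof}
Fix $\eta\in\cX_0$ and an integer $n\ge\max\{K,N,\sigma+d\}$.
Every $\phi\in\cS_\infty$ is $c\cP_n^\star(\phi)$ times an analysis molecule at $\eta$.
By \eqref{fubini} and \eqref{parseval},
\[
\sum_{\xi\in\cX}|t_\xi|\,|\langle m_\xi,\phi\rangle|\le c\|t\|_{\da}\cP_n^\star(\phi),
\]
so the series converges unconditionally to some $f\in\cS'_\infty$.
Taking $\phi=\varphi_k(x,\cdot)$ we find
\begin{equation}\label{termwise}
\varphi_kf(x)=\sum_{\xi\in\cX}t_\xi\,\varphi_km_\xi(x).
\end{equation}
By Lemma~\ref{lem:mol}$(a)$ and Proposition~\ref{prop:T},
$\|f\|_{\dA}\le c\|Tt^\sharp\|_Y\le c\|t\|_{\da}$.
If $p,q<\infty$, the tails of $t$ tend to $0$ in $\da$ by dominated convergence, and we apply this estimate to them.
\end{proof}

An analysis molecule $\tm$ need not be a test function. For $f\in\dA$ we put
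\begin{equation}\label{pairing}
\langle f,\tm\rangle:=\sum_{j\in\bZ}\int\varphi_jf\;\overline{\psi_j\tm}\,d\mu.
\end{equation}
By Proposition~\ref{prop:distr}$(b)$ this is the usual pairing when $\tm\in\cS_\infty$.

\begin{theorem}[Molecular analysis]\label{thm:ana}
Let $\{\tm_\eta\}$ be a family of analysis molecules and let $f\in\dA$.
Then \eqref{pairing} converges absolutely for each $\tm_\eta$, and
\[
\|\{\langle f,\tm_\eta\rangle\}\|_{\da}\le c\|f\|_{\dA}.
\]
If $f=\sum_\xi t_\xi m_\xi$ as in Theorem~\ref{thm:syn}, then, with absolute convergence,
\begin{equation}\label{consistent}
\langle f,\tm_\eta\rangle=\sum_{\xi\in\cX}t_\xi\langle m_\xi,\tm_\eta\rangle.
\end{equation}
\end{theorem}

\begin{proof}
Let $g:=\{\varphi_jf\}$. By Proposition~\ref{prop:T}, $\|Tg\|_Y\le c\|f\|_{\dA}$.
Lemma~\ref{lem:mol}$(b)$ then gives the absolute convergence, and it gives
$\{\langle f,\tm_\eta\rangle\}^\sharp_k\le c(Tg)_k$, which proves the estimate.
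For \eqref{consistent}, insert \eqref{termwise} in \eqref{pairing},
change the order of summation by \eqref{fubini}, and use \eqref{parseval}.
\end{proof}

\begin{remark}\label{rem:frames}
In \cite{GKKP2} the pairing is defined through the frame expansion of $f$ from \cite{GKKP1}.
The coefficients of that expansion lie in $\da$, and its elements are the functions
$|A_\xi|^{1/2}\Psi_j(\cdot,\xi)$, $\xi\in\cX_j$, with a real $\Psi\in C_c^\infty(0,\infty)$.
By Theorem~\ref{thm:kernel} these are a fixed multiple of a family of synthesis molecules.
So \eqref{consistent} shows that the series used there converges absolutely and equals \eqref{pairing},
up to replacing $\tm_\eta$ by its complex conjugate, which is again an analysis molecule.
Frames serve only to compare the two definitions.
\end{remark}

\subsection{Smooth atomic decomposition}

\begin{definition}\label{def:atom}
Fix $c_*\ge2$. An \emph{atom} at $\xi\in\cX_j$ is a function $a=L^Kh$, where $h\in D(L^{K+N})$,
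$\supp h\subset B(\xi,c_*\delta_j)$, and
\[
|L^\nu h|\le b^{2j(\nu-K)}|B_\xi|^{-1/2},\qquad 0\le\nu\le K+N.
\]
\end{definition}

By \eqref{local}, all the functions $L^\nu h$ are supported in the same ball.
The atoms of \cite[\S7.3]{GKKP2} are therefore the ones above with $N=\tilde K$.
The values of $K$ and $\tilde K$ allowed there obey \eqref{param}.

\begin{theorem}[Atomic decomposition]\label{thm:atom}
For every $f\in\dA$ there are atoms $a_\xi$ at $\xi\in\cX$ and a sequence $t$ such that
\[
f=\sum_{\xi\in\cX}t_\xi a_\xi\qquad\text{and}\qquad\|t\|_{\da}\le c\|f\|_{\dA}.
\]
Conversely, $\|\sum_\xi t_\xi a_\xi\|_{\dA}\le c\|t\|_{\da}$ for every family of atoms and every $t\in\da$.
The series converge unconditionally in $\cS'_\infty$, and also in $\dA$ if $p,q<\infty$.
\end{theorem}

\begin{proof}
Atoms are a fixed multiple of synthesis molecules.
So the converse and the statements on convergence follow from Theorem~\ref{thm:syn}.

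Choose $0<\beta\le1/b$ with $\tilde c\beta<\gamma b^{-2}$,
and a nonzero even $\theta\in C_c^\infty(-\beta,\beta)$ with $\theta\ge0$. Put
\[
\Theta(\lambda):=\int_\R\theta(z)\cos(z\lambda)\,dz.
\]
This is an even Schwartz function, and it is positive on $[0,b]$.
Hence $\chi:=\psi/\Theta^{[K]}$ belongs to $C_c^\infty(0,\infty)$.
Let $v_j:=(\chi\varphi)_jf$. For $\xi\in\cX_j$ define
\[
t_\xi:=C_0|B_\xi|^{1/2}\sup_{A_\xi}|v_j|,\qquad
h_\xi:=t_\xi^{-1}b^{-2jK}\Theta_j(\ONE_{A_\xi}v_j),\qquad a_\xi:=L^Kh_\xi,
\]
with $h_\xi:=0$ if $t_\xi=0$.

By \eqref{speed}, $\supp h_\xi\subset B(\xi,2\delta_j)$. By \eqref{F-I} and \eqref{I-M}, for $0\le\nu\le K+N$,
\[
t_\xi|L^\nu h_\xi|=b^{2j(\nu-K)}\big|\Theta_j^{[\nu]}(\ONE_{A_\xi}v_j)\big|\le cb^{2j(\nu-K)}\sup_{A_\xi}|v_j|.
\]
So $a_\xi$ is an atom if the constant $C_0$ is large enough.

By \eqref{compose} and \eqref{F-I}, $|v_j|\le cI_j\varphi_jf$.
The right side is flat at level $j$, so $t_j^\sharp\le cI_j\varphi_jf$.
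Proposition~\ref{prop:T} now gives $\|t\|_{\da}\le c\|f\|_{\dA}$.

Finally, $t_\xi a_\xi=\Theta_j^{[K]}(\ONE_{A_\xi}v_j)$ and $v_j$ has polynomial growth. Hence for $\phi\in\cS_\infty$
\[
\sum_{\xi\in\cX_j}t_\xi\langle a_\xi,\phi\rangle
=\int v_j\,\overline{\Theta_j^{[K]}\phi}\,d\mu=\langle(\varphi\psi)_jf,\phi\rangle.
\]
Summing over $j$ and using Proposition~\ref{prop:distr}$(b)$, we get $\sum_\xi t_\xi a_\xi=f$.
\end{proof}

\section{Spectral multipliers}\label{sec:mult}

The same estimates give the multiplier theorem of \cite{GKKP2}.
For the classical spaces a smaller order of smoothness is known to suffice; see \cite{BD}.

\begin{theorem}\label{thm:mult}
Let $\ell>\cJ+\tau+d/2$ be an integer. Let $H\in C^\ell(0,\infty)$ be real, with
$\sup_{\lambda>0}|\lambda^\nu H^{(\nu)}(\lambda)|<\infty$ for $0\le\nu\le\ell$.
Then $H(\sqrt L)$ defines a bounded operator on $\dA$.
For any expansion $f=\sum_\xi t_\xi m_\xi$ as in Theorem~\ref{thm:syn}, in particular for the frame expansion,
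\begin{equation}\label{mult-def}
\langle H(\sqrt L)f,\phi\rangle=\sum_{\xi\in\cX}t_\xi\langle H(\sqrt L)m_\xi,\phi\rangle,\qquad\phi\in\cS_\infty,
\end{equation}
with absolute convergence.
\end{theorem}

\begin{proof}
Decreasing $\sigma$ if necessary, we may assume that $\sigma\le\ell-d/2$.
For $\nu\in\{K,-N\}$ the functions $F=H(b^j\cdot)\psi^{[-\nu]}$ are supported in $[b^{-1},b]$
and bounded in $C^\ell$ uniformly in $j$.
So \eqref{kernel} holds for them with $n=\ell$; the case $\ell<d+1$ is dealt with below.
Consequently \eqref{F-I} holds for them, and Lemma~\ref{lem:mol}$(b)$ remains true with $H(\sqrt L)\psi_j$ in place of $\psi_j$.

Test functions are multiples of analysis molecules, so
\[
\langle H(\sqrt L)f,\phi\rangle:=\sum_{j\in\bZ}\int\varphi_jf\;\overline{H(\sqrt L)\psi_j\phi}\,d\mu
\]
defines an element of $\cS'_\infty$, and \eqref{mult-def} follows exactly as \eqref{consistent} did.
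Let $x\in A_\eta$, $\eta\in\cX_k$.
By Proposition~\ref{prop:distr}$(a)$ and Theorem~\ref{thm:kernel},
$|A_\eta|^{1/2}\varphi_k(x,\cdot)$ is a fixed multiple of an analysis molecule at $\eta$.
Hence $|\varphi_kH(\sqrt L)f|\le c(Tg)_k$ with $g=\{\varphi_jf\}$, and Proposition~\ref{prop:T} gives the boundedness.

It remains to justify \eqref{kernel} when $\ell<d+1$.
Since $\ell>3d/2$, in this case $d<2$ and $\ell\le2$.
Fix $x,y$, and let $G$ be the convolution of $F$ with an even mollifier supported in $[-\eps,\eps]$,
where $\eps:=(2b\Lambda_j(x,y))^{-1}$.
Then $\|G\|_{C^3}\le c\eps^{\ell-3}$ and $\|F-G\|_\infty\le c\eps^\ell$.
Theorem~\ref{thm:kernel} with $n=3$ gives the required bound for $G_j(x,y)$.
With $\Gamma$ as in the proof of Lemma~\ref{lem:two}, the rest of the kernel is
$\langle(F-G)_j\Gamma_j(\cdot,y),\Gamma_j(\cdot,x)\rangle$.
This is at most $c\eps^\ell(V_j(x)V_j(y))^{-1/2}$ in absolute value,
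because $\|\Gamma_j(\cdot,x)\|_2^2=(\Gamma^2)_j(x,x)\le c/V_j(x)$.
\end{proof}

\end{document}
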